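\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\I}{\mathbb I}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\Tr}{{\rm Tr}\,}
\begin{document}

\noindent
{\bf \Large Zonal polynomials and the rebit--retrit separability probability}

\begin{quote}\small
The factorization of zonal polynomial averages is used to express, as an $n$-fold Barnes integral, the probability that a random real or quaternion state of a $2\times n$ system has a positive partial transpose. For real $2\times3$ states with the Hilbert--Schmidt measure the integral is evaluated exactly. The separability probability is $151/1152$, which disproves the value $860/6561$ conjectured by Slater. For quaternion states the Hilbert--Schmidt probability is shown to be rational for every $n$, and the formula conjectured by Slater and Dunkl for the induced measures with $n=2$ is proved.
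\end{quote}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}
A state of a quantum system with two parts, of dimensions $2$ and $n$, is a positive semi-definite $2n\times 2n$ matrix $\rho$ of unit trace. It is separable if it is a convex combination of tensor products of (complex) states of the parts. The question of how likely a random state is to be separable goes back to \.Zyczkowski, Horodecki, Sanpera and Lewenstein \cite{ZHSL}. In terms of $n\times n$ blocks, a state and its partial transpose are
\begin{equation}\label{blocks}
\rho=\begin{bmatrix}A&B\\B^\dagger&C\end{bmatrix},\qquad
\rho^\Gamma=\begin{bmatrix}A&B^\dagger\\B&C\end{bmatrix}.
\end{equation}
Separability implies $\rho^\Gamma\ge0$ \cite{Pe}, and for $n=2,3$ the converse holds \cite{HHH}.

Let $\theta=1/2,1,2$ according as the entries of $\rho$ are real, complex or quaternion. For $k>-1$ give $\rho$ a density proportional to $(\det\rho)^k$, and write
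$$
P^{(\theta)}_{n,k}:=\Pr(\rho^\Gamma>0).
$$
These are the induced measures \cite{ZS}. If $G$ is a $2n\times K$ Ginibre matrix with $K\ge 2n$, then $GG^\dagger/\Tr GG^\dagger$ has such a density, with $k=\theta(K-2n+1)-1$. The flat case $k=0$ is the Hilbert--Schmidt measure.

For $n=2$, Lovas and Andai \cite{LA} proved that $P^{(1/2)}_{2,0}=29/64$, and Huong and Khoi \cite{HK} proved that $P^{(1)}_{2,0}=8/33$. Both values had been predicted numerically. The method of \cite{LA} rests on the volume of the intersection of two operator norm balls of $2\times2$ matrices, which is a function of one variable. Slater and Dunkl extended it to obtain double integrals for other $\theta$ and $k$; see \cite{Sl18} and its appendices. Earlier, by fitting high precision data, they had conjectured closed forms in $k$ \cite{SD}. In the quaternion case their conjecture is
\begin{equation}\label{SDq}
P^{(2)}_{2,k}=1-\frac{4^{k+6}(2k^4+42k^3+355k^2+1452k+2430)\,\Gamma(k+\frac{13}2)\Gamma(2k+15)}{3\sqrt\pi\,\Gamma(3k+22)} .
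\end{equation}

For real states with $n=3$, called rebit--retrit states, the literature known to us offers only numerical results. From $3.53\times10^9$ samples Slater \cite{Sl18} obtained the confidence interval $[0.131067,0.131089]$ for $P^{(1/2)}_{3,0}$. He conjectured the value $860/6561=0.1310775\ldots$, and this conjecture is used again in \cite{Sl21}. Our main result is that
\begin{equation}\label{main}
P^{(1/2)}_{3,0}=\frac{151}{1152}=0.1310763\ldots
\end{equation}

The starting point is the method by which Forrester and Rains \cite{FR}, following Takemura \cite{Ta}, computed averages over the Ginibre ensembles. When a random matrix is invariant under both left and right rotations, the average of a zonal polynomial factorizes. No determinant formula is involved, so the real and quaternion cases are as accessible as the complex one. In (\ref{blocks}), partial transposition exchanges the left and right singular vectors of $B$, and this lets us use the same factorization. Since we average an indicator function, the zonal polynomials must first be continued to complex indices.

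This is done in Section 2. In Section 3 we obtain an $n$-fold integral for $P^{(\theta)}_{n,k}$, valid for all $n$ and $k$. The quaternion case, including (\ref{SDq}), is treated in Section 4, and (\ref{main}) is proved in Sections 5 and 6. We do not obtain a closed form for the real integral when $n\ge4$.

\section{Spherical functions}
Matrices in this section are $n\times n$. For Hermitian matrices, $\det$ and ${\rm Tr}$ denote the product and the sum of the $n$ real eigenvalues. We use $U$ for a Haar distributed unitary matrix with real, complex or quaternion entries, and put
$$
m:=1+(n-1)\theta,\qquad \Gamma_n(p):=\prod_{j=1}^n\Gamma(p-(j-1)\theta),\qquad u_{ij}:=u_i-u_j .
$$
Also $\Gamma(p\pm x):=\Gamma(p+x)\Gamma(p-x)$. The symbol $\int_{(\sigma)}[du]$ means that each $u_j$ is integrated upwards along $\re u_j=\sigma$ with measure $du_j/2\pi i$.

For $X>0$ let $d_j(X)$ be the ratio of the leading principal minors of orders $j$ and $j-1$. The spherical function of index $u\in\mathbb C^n$ is
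\begin{equation}\label{phi}
\phi_u(X):=\Big\langle\prod_{j=1}^n d_j(UXU^\dagger)^{u_j+(j-1)\theta}\Big\rangle_U .
\end{equation}
It depends only on the eigenvalues of $X$, so it is also defined on a product of two positive definite matrices. When $u_j=\kappa_j-(j-1)\theta$ for a partition $\kappa$, it is the normalized zonal polynomial $C^{(1/\theta)}_\kappa(X)/C^{(1/\theta)}_\kappa(\I)$. The following properties are standard \cite[Chs.~VII, XI, XIV]{FK}, \cite[Ch.~IV]{He}:
\begin{gather}
\langle\phi_u(XUYU^\dagger)\rangle_U=\phi_u(X)\phi_u(Y),\label{fact}\\
\phi_u(X^{-1})=\phi_{-u-(n-1)\theta}(X),\qquad (\det X)^p\phi_u(X)=\phi_{u+p}(X),\label{inv}\\
|\phi_u(X)|\le(\det X)^{\sigma+(n-1)\theta/2}\quad\text{if all }\re u_j=\sigma.\label{bound}
\end{gather}
Here a scalar added to $u$ is added to every component. With a suitable normalization of Lebesgue measure $(dY)$, and $d^*Y:=(\det Y)^{-m}(dY)$, one has for $\re u_j>0$ and $q>m-1$
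\begin{align}
\int_{Y>0}\phi_u(Y)e^{-\Tr Y}d^*Y&=\prod_{j=1}^n\Gamma(u_j),\label{gam}\\
\int_{0<Y<\I}\phi_u(Y)\det(\I-Y)^{q-m}d^*Y&=\Gamma_n(q)\prod_{j=1}^n\frac{\Gamma(u_j)}{\Gamma(u_j+q)}.\label{beta}
\end{align}

Define $f_q(Y):=\det(\I-Y)^{q-m}$ if all eigenvalues of $Y$ lie in $(0,1)$, and $f_q(Y):=0$ otherwise. Thus $f_m$ is an indicator function.

\begin{prop}\label{p1}
Let $\omega_n:=\prod_{j=1}^n\big(\Gamma(1+j\theta)/\Gamma(1+\theta)\big)$. For $\sigma>(n-1)\theta/2$ and sufficiently large $q$,
\begin{equation}\label{fq}
f_q(Y)=\frac{\Gamma_n(q)}{\omega_n}\int_{(\sigma)}\phi_u(Y^{-1})\prod_{j=1}^n\frac{\Gamma(u_j)}{\Gamma(u_j+q)}\prod_{i\ne j}\frac{\Gamma(u_{ij}+\theta)}{\Gamma(u_{ij})}\,[du].
\end{equation}
\end{prop}

\noindent{\it Proof.}\quad
We use Harish-Chandra's inversion formula \cite[Ch.~XIV]{FK}. Let $f$ be a continuous function of the eigenvalues such that $f(Y)(\det Y)^{\sigma+(n-1)\theta/2}$ is integrable against $d^*Y$, and let $\hat f(u):=\int f\phi_u\,d^*Y$. Then
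$$
f(Y)=c_n\int_{(\sigma)}\hat f(u)\phi_u(Y^{-1})\prod_{i\ne j}\frac{\Gamma(u_{ij}+\theta)}{\Gamma(u_{ij})}\,[du],
$$
provided $\hat f$ is integrable against the displayed density. The constant $c_n$ depends only on $n$ and $\theta$. By (\ref{beta}) and Stirling's formula this applies to $f_q$ for large $q$.

To find $c_n$, take $f(Y)=e^{-\Tr Y}$, $Y=L\I$ and $u_j=L+i\sqrt L\xi_j$, and let $L\to\infty$ through the integers. The bound $|\Gamma(u_j)|\le\Gamma(L)(1+\xi_j^2/4L)^{-L/2}$ permits dominated convergence, and (\ref{gam}) gives
$$
1=c_n(2\pi)^{-n/2}\int_{\mathbb R^n}e^{-\sum_j\xi_j^2/2}\prod_{i<j}|\xi_i-\xi_j|^{2\theta}\,d\xi=c_n\omega_n .
$$
The last equality is Mehta's integral \cite{FW}. \hfill$\square$

\medskip
For $p,q>m-1$, let ${\rm B}(p,q)$ be the distribution on $0<X<\I$ with density proportional to $(\det X)^{p-m}\det(\I-X)^{q-m}$. For the special value $q=n\theta$, the average of a product of two zonal polynomials is known. This is the Hua--Kadell integral \cite{Ka}, \cite{FW}: if $X\sim{\rm B}(a,n\theta)$ and $u,v$ both correspond to partitions, then
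\begin{equation}\label{HKad}
\langle\phi_u(X)\phi_v(X)\rangle_X=\frac{\Gamma_n(a+n\theta)}{\Gamma_n(a)}\prod_{i,j=1}^n\frac{\Gamma(a+(n-1)\theta+u_i+v_j)}{\Gamma(a+n\theta+u_i+v_j)}.
\end{equation}

\begin{prop}\label{p2}
Let $X\sim{\rm B}(a,n\theta)$, and let all the $u_j$ have the same real part. Then
\begin{equation}\label{HK2}
\langle\phi_u(X)\phi_u(X^{-1})\rangle_X=\frac{\Gamma_n(a+n\theta)}{\Gamma_n(a)}\prod_{i,j=1}^n\frac{\Gamma(a+u_{ij})}{\Gamma(a+\theta+u_{ij})}.
\end{equation}
\end{prop}

\noindent{\it Proof.}\quad
Write the integrand of (\ref{phi}) as a product of powers of the leading principal minors. Partitions correspond to non-negative integer exponents. The minors lie in $(0,1)$, so the left side of (\ref{HKad}) is bounded and analytic when the $2n$ exponents have non-negative real part. The same is true of the right side, where every argument has real part at least $a-(n-1)\theta>0$. By Carlson's theorem, applied to one exponent at a time, (\ref{HKad}) holds throughout this region.

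Now consider the interior of the set of $(u,v)$ for which $\langle\phi_{\re u}\phi_{\re v}\rangle_X$ is finite and all arguments on the right of (\ref{HKad}) have positive real part. It is convex by H\"older's inequality, and both sides are analytic on it. So (\ref{HKad}) holds there too.

It remains to see that this open set contains the point with $v=-u-(n-1)\theta$. At that point $\phi_{\re u}\phi_{\re v}\le1$ by (\ref{bound}). Since $\det X\le d_j\le1$, changes in the indices of total size $\epsilon$ multiply this bound by at most $(\det X)^{-\epsilon}$, which is integrable for small $\epsilon$. The result now follows from (\ref{inv}). \hfill$\square$

\section{Averages over the induced ensembles}
From now on put
$$
b:=k+m,\qquad a:=b+n\theta=k+1+(2n-1)\theta .
$$
We first rewrite the event $\rho^\Gamma>0$ in terms of independent invariant matrices. As in \cite{LA}, this is done by normalizing a diagonal block and taking Schur complements.

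\begin{prop}\label{p3}
Let $X\sim{\rm B}(a,n\theta)$, $Y\sim{\rm B}(a+n\theta,b)$ and $U$ be independent. Then
\begin{equation}\label{event}
P^{(\theta)}_{n,k}=\Pr\big(X^{1/2}YX^{1/2}<UXU^\dagger\big).
\end{equation}
\end{prop}

\noindent{\it Proof.}\quad
The event is invariant under scaling, so we may replace the trace constraint by the weight $e^{-\Tr\rho}$. Substitute $B=A^{1/2}ZA^{1/2}$ and $C=A^{1/2}RA^{1/2}$. The Jacobian is $(\det A)^{2n\theta+m}$, and $\det\rho=(\det A)^2\det(R-Z^\dagger Z)$. Integrating over $A$ leaves for $(Z,R)$ a density proportional to
$$
\det(R-Z^\dagger Z)^{b-m}\det(\I+R)^{-2a},\qquad R>Z^\dagger Z .
$$
The condition $\rho^\Gamma>0$ becomes $R>ZZ^\dagger$. The density is invariant under left rotations of $Z$. Hence in the polar decomposition $Z=US^{1/2}$, which contributes a factor $(\det S)^{\theta-1}$, the matrix $U$ is Haar distributed and independent of $(S,R)$.

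Put $X=(\I+S)^{-1}$ and $V=(\I+R)^{-1}$, with Jacobian $(\det X\det V)^{-2m}$. The condition is now $V<UXU^\dagger$, and the density is proportional to
$$
\det(\I-X)^{\theta-1}(\det X)^{-a}\det(X-V)^{b-m}(\det V)^{a+\theta-1},\qquad 0<V<X<\I .
$$
Finally put $V=X^{1/2}YX^{1/2}$, with Jacobian $(\det X)^m$. Since $\theta-1=n\theta-m$, the density splits into the two stated beta densities. \hfill$\square$

\medskip
The distribution of $X$ in (\ref{event}) is exactly the one required by the Hua--Kadell integral. This allows all the matrix averages to be carried out.

\begin{prop}\label{p4}
Let
$$
g(u):=\frac{\Gamma(u)\Gamma(a+\theta-u)}{\Gamma(u+m)\Gamma(a+b+\theta-u)},\qquad
F(x):=\frac{\Gamma(\theta\pm x)\Gamma(a\pm x)}{\Gamma(\pm x)\Gamma(a+\theta\pm x)},
$$
and $\sigma=(a+\theta)/2$. For all $n\ge1$ and $k>-1$,
\begin{equation}\label{MB}
P^{(\theta)}_{n,k}=\frac{\Gamma_n(m)\Gamma_n(2a)}{\omega_n\Gamma_n(a)}\Big(\frac{\Gamma(a)}{\Gamma(a+\theta)}\Big)^n
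\int_{(\sigma)}\prod_{j=1}^ng(u_j)\prod_{i<j}F(u_{ij})\,[du].
\end{equation}
\end{prop}

\noindent{\it Proof.}\quad
Let $M=UX^{-1}U^\dagger X^{1/2}YX^{1/2}$, so that $P^{(\theta)}_{n,k}=\langle f_m(M)\rangle$. We argue as in \cite[Prop.~1]{FR}. Apply (\ref{fact}) to the average over $U$, and then again using the invariance of $Y$ under conjugation. This gives
\begin{equation}\label{split}
\langle\phi_u(M^{-1})\rangle=\langle\phi_u(X)\phi_u(X^{-1})\rangle_X\,\langle\phi_u(Y^{-1})\rangle_Y .
\end{equation}
The first factor is (\ref{HK2}). By (\ref{inv}) and (\ref{beta}) the second is
$$
\frac{\Gamma_n(2a)}{\Gamma_n(a+n\theta)}\prod_{j=1}^n\frac{\Gamma(a+\theta-u_j)}{\Gamma(a+b+\theta-u_j)}.
$$
On the contour, (\ref{bound}) gives $|\phi_u(M^{-1})|\le(\det Y)^{-\sigma-(n-1)\theta/2}$. This has finite mean because $\sigma>(n-1)\theta/2$, so (\ref{fq}) may be averaged under the integral sign. For large $q$ we conclude that $\langle f_q(M)\rangle$ equals the right side of (\ref{MB}), with $\Gamma_n(m)$ and $\Gamma(u_j+m)$ replaced by $\Gamma_n(q)$ and $\Gamma(u_j+q)$.

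The function $F$ is bounded on the imaginary axis. The factor depending on $u_j$ alone is $O(|u_j|^{-\re q-b})$, locally uniformly in $q$, and $m+b>1$. Both sides are therefore analytic for $\re q>m$ and continuous as $q$ decreases to $m$. \hfill$\square$

\section{Quaternion states}
For $\theta=2$ we have $m=2n-1$, and
$$
F(x)=\frac{x^2(x^2-1)}{(x^2-a^2)(x^2-(a+1)^2)}.
$$
If $k$ is an integer then $g$ is a rational function as well. All poles then lie at integer values of some $u_j$ or $u_{ij}$. Move the contours slightly so that none of these quantities has integer real part, and close them to the left one at a time. The result is a finite sum of residues at integer points of rational functions with rational coefficients. The prefactor in (\ref{MB}) is also rational.

\begin{cor}
For all $n\ge1$ and $k\in\mathbb Z_{\ge0}$, the probability $P^{(2)}_{n,k}$ is rational.
\end{cor}

For $n=2$ the residues can be summed for general $k$.

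\begin{cor}
The Slater--Dunkl formula (\ref{SDq}) holds for all $k>-1$.
\end{cor}

\noindent{\it Proof.}\quad
Here $a=k+7$ and
$$
g(u)=\frac{\Gamma(a+2-u)}{u(u+1)(u+2)\Gamma(2a-2-u)}.
$$
Let $g_j$ be its residue at $u=-j$. Integrating first at fixed $x=u_{12}$ turns the integral in (\ref{MB}) into $2\sum_{j=0}^2g_j\int_{(0)}g(x-j)F(x)\,[dx]$. The poles in the left half plane are $x=-a$ and $x=-a-1$, together with $x=-2$ when $j=0$. The last contributes $2g_0g_2F(2)$, which is the reciprocal of the prefactor in (\ref{MB}). At the first two, $F$ has residues $a(a^2-1)/(4a+2)$ and $-a(a+1)(a+2)/(4a+2)$. Hence
$$
1-P^{(2)}_{2,k}=\frac{\Gamma(2a-1)\Gamma(2a+1)}{12\,\Gamma(a)\Gamma(3a+1)}(r_0+r_1+r_2),
$$
where the terms $j=0,1,2$ give
\begin{gather*}
r_0=3(2a-1)(3a-1)(a^2-5a+10),\qquad r_1=-6(2a-1)(a-4)(a^2-4),\\
r_2=(a-2)(2a+3)(a^2-2a-17).
\end{gather*}
Their sum is $4(2a^4-14a^3+61a^2-88a+57)$, which is four times the quartic in (\ref{SDq}). The duplication formula completes the proof. \hfill$\square$

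\section{The rebit--retrit integral}
We now take $\theta=1/2$, $n=3$ and $k=0$, so that $m=b=2$ and $a=7/2$. Define
$$
w_c(x):=-x\tan\pi x\,\frac{\Gamma(\frac72\pm x)}{\Gamma(c\pm x)},\qquad\text{so that}\quad w_c(x)=(c^2-x^2)w_{c+1}(x).
$$
Then $F=w_4$, and (\ref{MB}) reads
\begin{equation}\label{P3}
P^{(1/2)}_{3,0}=\frac{6496875\,\pi^2}{256}\int_{(2)}\prod_{j=1}^3g(u_j)\prod_{i<j}w_4(u_{ij})\,[du],\qquad g(u)=\frac1{u(u+1)(4-u)(5-u)} .
\end{equation}
Let $x=u_{12}$ and $y=u_{13}$. The polynomials in $x,y$ that are invariant under permutations of the $u_j$ and under $u\mapsto-u$ are generated by
$$
E:=x^2-xy+y^2,\qquad D:=x^2y^2(x-y)^2 .
$$
An example is $\Pi_c:=\prod_{i<j}(c^2-u_{ij}^2)=c^2(c^2-E)^2-D$.

At fixed $x,y$ the remaining integration in (\ref{P3}) involves only the three factors $g$. By residues it gives
\begin{equation}\label{com}
\sum_{j=1}^3\Big(\frac1{20}\prod_{i\ne j}g(u_{ij})-\frac1{30}\prod_{i\ne j}g(u_{ij}-1)\Big)=\frac{N}{15\,\Pi_4\Pi_5\Pi_6},
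\end{equation}
where
\begin{align}
N={}&62E^4-9462E^3+594288E^2-21358688E+280281600\nonumber\\
&-\tfrac12D(E^2+287E-27432).\label{N}
\end{align}
The identity (\ref{com}) can be checked by a calculation in one variable. Its left side has at most simple poles. Those at $u_{ij}=0,\pm1$ cancel, since the contour is not pinched there. It decays to order $8$, so $N$ has degree at most $10$ in $x,y$. Thus $N=N_0(E)+DN_1(E)$ with $N_1$ at most quadratic. Setting $x=y$ determines $N_0$. Then $N_1$ is determined by the vanishing of $N$ at $u_{12}=u_{23}=4,5,6$. At each of these points two polar lines cross, but no term on the left is singular on both.

For $c=7,8$ introduce the functional
$$
\mathcal I_c[f]:=\int_{(0)}f(x,y)\,w_c(x)w_c(y)w_c(x-y)\,[dx][dy].
$$
We have shown that
\begin{equation}\label{PN}
P^{(1/2)}_{3,0}=\frac{3^2\cdot5^4\cdot7\cdot11}{2^8}\,\pi^2\,\mathcal I_7[N].
\end{equation}

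We will find the moments of $\mathcal I_7$ from linear relations obtained by shifting a contour. This is a difference analogue of Aomoto's method for the Selberg integral \cite{Ao}. Put
$$
t:=x+y+1,\qquad\delta:=(x-y)^2,\qquad h_c(x):=\frac{(x+\frac72)(x+1-c)}x .
$$
For a polynomial $\psi(t,\delta)$ let $H(x,y):=h_c(x)h_c(y)\psi(t,\delta)$, and define the symmetrization
$$
\mathcal S_c\psi:=\frac12\sum_\pm\big(H(\pm u_{12},\pm u_{13})+H(\pm u_{21},\pm u_{23})+H(\pm u_{31},\pm u_{32})\big).
$$

\begin{prop}\label{p5}
Let $c\in\{7,8\}$. Let $\psi$ be a linear combination of monomials $t^j\delta^l$ with $j$ odd, $j\le7$ and $j+2l\le9$. Then
\begin{equation}\label{shift}
\mathcal I_c[\mathcal S_c\psi]=-\frac{108}{\pi\Gamma(c-\frac12)^2}\int_{(0)}t\,\psi(t,t^2)\prod_{j=7}^{2c-2}\frac4{j^2-4t^2}\,[dt].
\end{equation}
In particular $\mathcal I_c[\mathcal S_c\psi]=0$ if $\psi$ is divisible by $\varrho:=t^2-\delta$.
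\end{prop}

\noindent{\it Proof.}\quad
By the symmetry of the weight, the left side is $3J$, where
$$
J:=\int_{(0)}v(x)v(y)w_c(x-y)\,\psi\,[dx][dy],\qquad
v(x):=w_c(x)h_c(x)=\tan\pi x\,\frac{\Gamma(\frac92+x)\Gamma(\frac72-x)}{\Gamma(c+x)\Gamma(c-1-x)}.
$$
In vertical strips $w_c(x)=O(|x|^{-6})$ and $v(x)=O(|x|^{-5})$ at infinity. With the bounds on $j$ and $l$, this makes $J$ absolutely convergent.

Keep $x-y\ne0$ fixed and move $x$ and $y$ together to real part $-1$. We have $v(-1-x)=-v(x)$, and the reflection $(x,y)\mapsto(-1-x,-1-y)$ changes the sign of $\psi$. So the shifted integral is $-J$. The only poles crossed are the simple poles at $x=-\frac12$ and $y=-\frac12$, and they contribute equally. At $x=-\frac12$ we have $t=y+\frac12$ and $\delta=t^2$. Therefore
$$
J=\mathop{\rm Res}_{x=-1/2}v(x)\int_{(0)}v(t-\tfrac12)w_c(t)\psi(t,t^2)\,[dt].
$$
The residue is $-36/(\pi\Gamma(c-\frac12)^2)$. In the integrand the trigonometric factors cancel, and the duplication formula gives
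$$
v(t-\tfrac12)w_c(t)=t\,\frac{\Gamma(4\pm t)\Gamma(\frac72\pm t)}{\Gamma(c-\frac12\pm t)\Gamma(c\pm t)}=t\prod_{j=7}^{2c-2}\frac4{j^2-4t^2}.
$$
This proves (\ref{shift}). \hfill$\square$

\medskip
The only non-zero case of (\ref{shift}) that we need is $\tau_c:=\mathcal I_c[\mathcal S_ct]$. Parseval's formula for the Mellin transform of $z^7(1-z)^{r-1}$ on $(0,1)$ gives
$$
\beta_r:=\int_{(0)}\frac{[ds]}{\prod_{j=7}^{r+6}(j^2-s^2)}=\frac{13!\,(2r-2)!}{(r-1)!^2\,(2r+12)!}.
$$
With an extra factor $s^2$ the integral is $(r+6)^2\beta_r-\beta_{r-1}=-7(r+6)\beta_r/(2r-3)$. Taking $s=2t$ and $r=2c-8$ we obtain
$$
\tau_c=\frac{189\,(r+6)\,4^r\beta_r}{2\pi(2r-3)\Gamma(c-\frac12)^2},
$$
and so
\begin{equation}\label{tau}
\pi^2\tau_7=\frac{2^{15}}{3^7\cdot5^4\cdot7^2\cdot11^3\cdot17\cdot19\cdot23},\qquad
\tau_8=\frac{88}{4725\cdot13^3}\,\tau_7 .
\end{equation}

\section{Evaluation of the moments}
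There is a simple rule for computing $\mathcal S_c\psi$. With $s=x+y$ and $p=xy$ we have
$$
t=1+s,\qquad s^2=E+3p,\qquad\delta=E-p,
$$
and
$$
h_c(x)h_c(y)=p+\alpha s+\alpha^2+\gamma+\frac{\gamma(E+\alpha s+\gamma)}p,\qquad\alpha=\tfrac92-c,\quad\gamma=\tfrac72(1-c).
$$
The average over signs deletes the odd powers of $s$ from $H$. What remains is a Laurent polynomial in $p$ whose coefficients are polynomials in $E$. The three values of $p$ occurring in $\mathcal S_c$ are the roots of $p^3-Ep^2+D$. So the sum is obtained by replacing $p^{-1},p^0,\dots,p^5$ by the power sums
$$
0,\quad3,\quad E,\quad E^2,\quad E^3-3D,\quad E^4-4DE,\quad E^5-5DE^2 .
$$

We first use $c=8$ to find the total mass $\mathcal I_7[1]=\mathcal I_8[\Pi_7]$. The rule gives
\begin{gather*}
\mathcal S_8t=-20E+735,\qquad\mathcal S_8(t\varrho)=-44E^2+1065E+20286,\\
\mathcal S_8(t\delta\varrho)=-96D+273E^2+\tfrac{36897}4E-\tfrac{7203}4 .
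\end{gather*}
It follows that
$$
96\,\Pi_7=\mathcal S_8\big(t\delta\varrho-\tfrac{4431}{44}\,t\varrho+\tfrac{798525}{44}\,t\big).
$$
Since $798525=4725\cdot13^2$, Proposition \ref{p5} and (\ref{tau}) show that
\begin{equation}\label{mass}
\mathcal I_7[1]=\frac{798525}{44\cdot96}\,\tau_8=\frac{\tau_7}{624}.
\end{equation}

Next take $c=7$. The rule gives
\begin{align*}
\mathcal S_7t&=-14E+\tfrac{1713}4,\\
\mathcal S_7(t\varrho)&=-28E^2+350E+\tfrac{58413}4,\\
\mathcal S_7(t\delta\varrho)&=-60D+52E^2+6680E-1323,\\
\mathcal S_7(t^3\varrho)&=-80E^3+108D-500E^2+66386E+\tfrac{173325}4,\\
\mathcal S_7(t\delta^2\varrho)&=-16DE+136E^3-1383D+4643E^2-2205E,\\
\mathcal S_7(t\delta^3\varrho)&=220E^4-2416DE+2606E^3+\tfrac{58413}4D-3087E^2,\\
\mathcal S_7(t^3\delta^2\varrho)&=-48DE^2-472E^4+2816DE+19943E^3-\tfrac{342213}4D+7835E^2-2205E .
\end{align*}
Write $\mu(f):=56\,\mathcal I_7[f]/\mathcal I_7[1]$, the factor $56$ being chosen to reduce denominators. By (\ref{mass}), $\mu$ takes the value $56\cdot624$ on the first polynomial in this list. By Proposition \ref{p5} it vanishes on the other six. Each line introduces one new monomial, so the equations can be solved in turn:
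\begin{gather*}
\mu(1)=56,\qquad\mu(E)=-783,\qquad\mu(E^2)=19419,\qquad\mu(D)=-71579,\\
\mu(E^3)=-\frac{1674843}2,\qquad\mu(DE)=\frac{76993365}{16},\\
\mu(E^4)=\frac{1084621893}{16},\qquad\mu(DE^2)=-\frac{38491360155}{64}.
\end{gather*}
These are all the monomials in (\ref{N}). Substitution gives $\mu(N)=7003532158623/128$, that is,
\begin{equation}\label{ratio}
\frac{\mathcal I_7[N]}{\mathcal I_7[1]}=\frac{151\cdot3^4\cdot7\cdot11^2\cdot13\cdot17\cdot19\cdot23}{2^{10}} .
\end{equation}
From (\ref{tau}) and (\ref{mass}) we also have
\begin{equation}\label{mass2}
\pi^2\,\mathcal I_7[1]=\frac{2^{11}}{3^8\cdot5^4\cdot7^2\cdot11^3\cdot13\cdot17\cdot19\cdot23}.
\end{equation}
Inserting (\ref{ratio}) and (\ref{mass2}) in (\ref{PN}) gives $P^{(1/2)}_{3,0}=151/(2^7\cdot3^2)$, which is (\ref{main}). For $n=3$ separability is equivalent to $\rho^\Gamma\ge0$ \cite{HHH}, and the states with $\det\rho^\Gamma=0$ have measure zero. We have therefore proved the following.

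\begin{cor}
A real density matrix of a $2\times3$ system, chosen according to the Hilbert--Schmidt measure, is separable with probability $151/1152$.
\end{cor}

\end{document}
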